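\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\eps{\varepsilon}
\newcommand\adj{\operatorname{adj}}
\newcommand\tr{\operatorname{tr}}

\numberwithin{equation}{section}

\newtheorem{thmIntro}{Theorem}
\newtheorem{corIntro}[thmIntro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\title{Alexander polynomials of Hopf plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surface obtained from a disc by plumbing Hopf bands is a fibre surface, so its boundary has monic Alexander polynomial. Melvin and Morton proved in 1986 that in genus two this polynomial satisfies further restrictions. We show that there are no such restrictions in any genus $g \geq 3$: every monic knot polynomial of degree at least six belongs to a knot bounding a Hopf plumbing.

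For $g \geq 4$ the number of negative bands can also be prescribed, subject only to the sign of the leading coefficient. This determines the Alexander polynomials of fibred strongly quasipositive knots of genus at least four. A congruence in genus three shows that the bound $g \geq 4$ for prescribing the signs is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Plumbing a Hopf band is the basic way to produce a new fibre surface in $S^3$ from a given one \cite{stallings}. By a theorem of Giroux and Goodman \cite{gg}, every fibre surface can be reached from a disc by plumbing and deplumbing Hopf bands. The surfaces which can be reached by plumbing alone are called \emph{Hopf plumbings}. Their algebraic invariants are studied for example in \cite{hironaka, liechti, mm}, and the need for deplumbing in \cite{bm, bev, ghy, mm}.

In this paper we determine which polynomials are Alexander polynomials of knots bounding Hopf plumbings.

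We use Conway's normalisation $\nabla(t^{1/2} - t^{-1/2}) = \Delta(t)$. If a fibre surface has genus $g$ and $r$ boundary components, then the Conway polynomial of its boundary has the form
\begin{equation}\label{admissible}
\nabla = z^{r-1}(c_0 + c_1 z^2 + \cdots + c_g z^{2g}), \quad c_i \in \Z, \quad c_g = \pm 1,
\end{equation}
with $c_0 = 1$ if $r = 1$. Let us call such a polynomial \emph{admissible of type $(g, r)$}. Burde \cite{burde} proved that every admissible polynomial of type $(g,1)$ belongs to a fibred knot; see Morton \cite{morton} and Stoimenow \cite{stoimenow} for refinements and for links. The corresponding statement for Hopf plumbings is false. Melvin and Morton \cite[Theorem 3]{mm} showed that no Hopf plumbing has Conway polynomial
\begin{equation}\label{mmCongruence}
1 + c z^2 + z^4,\ \ c \equiv 0 \bmod 4, \qquad \text{or} \qquad 1 + c z^2 - z^4,\ \ c \equiv 2 \bmod 4.
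\end{equation}
For instance this excludes the fibres of the knots $9_{42}$, $9_{44}$ and $9_{45}$ (see \cite[Example 3.3]{ghy}). Their theorem leaves two questions, which as far as we know have not been settled in any genus $g \geq 3$.\\

\noindent $(A)$ Does the polynomial of a Hopf plumbing of higher genus satisfy any restriction besides \eqref{admissible}?\\

\noindent $(B)$ What happens if we prescribe the number of negative bands, and in particular if all the bands are positive?\\

Our first result answers $(A)$.

\begin{thmIntro}\label{mainThm}
Let $g \geq 3$ and $r \geq 1$. Every admissible polynomial of type $(g, r)$ is the Conway polynomial of a Hopf plumbing of genus $g$ with $r$ boundary components.
\end{thmIntro}

The unknot, the trefoil and the figure eight knot account for the types $(0,1)$ and $(1,1)$. So for knots, genus two is the only genus in which the Alexander polynomial can show that a fibre surface is not a Hopf plumbing. To make the classification for knots complete we give the exact list in genus two in Proposition \ref{genusTwo}.

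We turn to $(B)$. A Hopf plumbing of genus $g$ with $r$ boundary components has $2g + r - 1$ bands, and if $\lambda$ of them are negative then $c_g = (-1)^{\lambda}$. For $g \geq 3$ this is the only constraint, except for knots of genus three in which all the bands have the same sign.

\begin{thmIntro}\label{signThm}
Let $\nabla$ be admissible of type $(g, r)$ with $g \geq 3$, and let $\lambda$ be an integer with $0 \leq \lambda \leq 2g + r - 1$ and $c_g = (-1)^{\lambda}$.
\begin{enumerate}
\item[(i)] If $(g, r) \neq (3, 1)$, then $\nabla$ is the Conway polynomial of a Hopf plumbing of genus $g$ with $r$ boundary components and exactly $\lambda$ negative bands.
\item[(ii)] If $(g, r) = (3, 1)$, the same holds provided that $1 \leq \lambda \leq 5$ or that $\nabla(1)$ is odd.
\item[(iii)] If $(g, r) = (3,1)$ and $\lambda \in \{0, 6\}$, there is no such plumbing when $c_1$, $c_2$ are even and $c_1 \not\equiv c_2 \bmod 4$.
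\end{enumerate}
\end{thmIntro}

The boundary of a plumbing of positive Hopf bands is strongly quasipositive \cite{rudolphV}. Rudolph \cite{rudolphI} showed that strong quasipositivity alone puts no condition on the Alexander polynomial, but his construction does not control fibredness. Fibred strongly quasipositive knots are the connected bindings of open books supporting the tight contact structure on $S^3$ \cite{hedden}. The case $\lambda = 0$ of Theorem \ref{signThm} solves the realisation problem for them in genus at least four.

\begin{corIntro}\label{sqpCor}
Let $\nabla$ be admissible of type $(g,1)$ with $g \geq 4$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\nabla$ belongs to a plumbing of positive Hopf bands,
\item[(b)] $\nabla$ belongs to a fibred strongly quasipositive knot,
\item[(c)] the leading coefficient of $\nabla$ is $+1$.
\end{enumerate}
\end{corIntro}

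Conditions (a) and (b) are not equivalent for $g = 2$ or $g = 3$ (Example \ref{cableExample}). We do not obtain the full list of polynomials of positive plumbings in these two genera, and we do not treat links of genus at most two with more than one component.

The proofs rest on the following mechanism. Plumbing one more band replaces $\nabla$ by $\pm z \nabla + Q(v)$, where $Q$ is a quadratic function of the homology class $v$ of the plumbing arc. Prescribing the result is thus a system of quadratic Diophantine equations. If the Alexander module is cyclic, the values of $Q$ modulo $\Delta$ are the norms $h(t)h(t^{-1})$, up to a fixed unit. If moreover $\Delta = f(t) f(t^{-1})$ with comaximal factors, the norm equation is solved by the Chinese remainder theorem. We show that the module produced by this solution is cyclic again. Since the new polynomial is arbitrary, we can choose it to factor in the same way, and so proceed by induction on the genus.

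\medskip

\noindent\textbf{Plan of the paper.} Section \ref{plumbingSec} translates Hopf plumbing into an operation on matrices. Section \ref{normSec} solves the norm equation and proves that cyclicity is preserved. Section \ref{threeSec} treats knots of genus three, starting from three explicit matrices, and proves Theorem \ref{signThm} (ii). Section \ref{higherSec} carries out the induction and proves Theorem \ref{signThm} (i), Theorem \ref{mainThm} and Corollary \ref{sqpCor}. Section \ref{obstructionSec} is about obstructions, and includes the proof of Theorem \ref{signThm} (iii).

\section{Hopf plumbings and triangular Seifert matrices}\label{plumbingSec}

All surfaces are compact, connected and oriented. A Hopf band of sign $\eps = \pm 1$ is the fibre annulus of the Hopf link with linking number $\eps$. A properly embedded arc $\alpha$ in a fibre surface $F \subset S^3$ determines a surface $F'$, obtained by plumbing a Hopf band of sign $\eps$ along $\alpha$. Abstractly $F'$ is $F$ with a $1$-handle attached at the ends of $\alpha$. It has one boundary component more than $F$ if these ends lie on the same component of $\partial F$, and one fewer otherwise.

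The surface $F'$ is again a fibre surface. Its monodromy is the product of the monodromy of $F$ and a Dehn twist of sign $\eps$ along the core of the band \cite{gabai, stallings}. Plumbing on the other side of $F$ reverses the order of the two factors, which gives a conjugate monodromy and hence an isotopic surface. So we may always plumb on the same side.

\begin{definition}
A \emph{Hopf plumbing} is a surface obtained from a disc by finitely many such operations. It is \emph{positive} if all the bands have sign $+1$. Its Conway polynomial is that of its boundary.
\end{definition}

We use the variables
\begin{equation*}
t = x^2, \quad z = x - x^{-1}, \quad Y = z^2 = t - 2 + t^{-1}.
\end{equation*}

\begin{definition}
For an integer $n \times n$ matrix $V$, a vector $v \in \Z^n$ and a sign $\eps$ we set
\begin{gather*}
\nabla_V = \det(xV - x^{-1}V^{\top}), \quad Q_V(v) = v^{\top} \adj(xV - x^{-1}V^{\top})\, v,\\
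V[v, \eps] = \begin{pmatrix} V & v \\ 0 & \eps \end{pmatrix}.
\end{gather*}
Here $\adj$ denotes the adjugate matrix.
\end{definition}

The determinant $\nabla_V$ is invariant under $x \mapsto -x^{-1}$, so it is a polynomial in $z$. It has degree at most $n$ and the parity of $n$, and its coefficient of $z^n$ is $\det V$. Values such as $\nabla_V(0)$ and $\nabla_V(1)$ always refer to the variable $z$. Expanding a bordered determinant we find
\begin{equation}\label{border}
\nabla_{V[v, \eps]} = \eps z \nabla_V + Q_V(v).
\end{equation}
In particular $Q_V(v)$ is a polynomial in $z$, of degree at most $n-1$ and with the parity of $n-1$. Applying \eqref{border} to the block sum $V[0,\eps] = V \oplus (\eps)$ gives
\begin{equation}\label{doubleBorder}
\nabla_{V[0, \eps][(v,1), \eps']} = (1 + \eps\eps' Y)\nabla_V + \eps z\, Q_V(v).
\end{equation}

We choose the sign of the Seifert form so that the Hopf band of sign $\eps$ has Seifert matrix $(\eps)$. Then a surface with Seifert matrix $V$ has Conway polynomial $\nabla_V$. Let $\gamma_1, \ldots, \gamma_n$ be the basis of $H_1(F; \Z)$ used to write $V$. We identify the class of an oriented arc $\alpha$ in $H_1(F, \partial F; \Z) \cong \operatorname{Hom}(H_1(F;\Z), \Z)$ with the vector $v \in \Z^n$ of its intersection numbers with the $\gamma_i$. The following fact is standard, see e.g.\ \cite{hironaka, mm}.

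\begin{lem}\label{seifertLem}
Plumbing a Hopf band of sign $\eps$ along an arc of class $v$ gives a surface with Seifert matrix $V[v, \eps]$.
\end{lem}
\begin{proof}
Add the core $\gamma$ of the new band to the basis. One of its two push-offs is separated from $F$ by the plumbing sphere, which gives the zero block. The opposite block is then determined by the intersection numbers $\gamma_i \cdot \gamma$, and equals $v$ for a suitable orientation of $\gamma$.
\end{proof}

So a Hopf plumbing has an upper triangular Seifert matrix whose diagonal entries are the signs of the bands. Not every triangular matrix arises from this construction, because the arcs must be embedded.

\begin{lem}\label{arcLem}
Let $F$ be a surface with Seifert matrix $V$ of size $n$, and let $v \in \Z^n$.
\begin{enumerate}
\item[(i)] If $\partial F$ is connected, then $v$ is the class of a properly embedded arc if and only if it is primitive or zero.
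\item[(ii)] If $\partial F$ has two components and $\nabla_{V[v,\eps]}(0) = 1$, then $v$ is the class of a properly embedded arc joining the two components.
\end{enumerate}
\end{lem}
\begin{proof}
In case (i) the map $H_1(F) \to H_1(F, \partial F)$ is an isomorphism. An embedded arc can be closed up along $\partial F$ to a simple closed curve with the same class. Conversely a simple closed curve can be pulled to the boundary and opened up to an arc. The classes of simple closed curves are exactly the primitive classes and zero \cite[Proposition 6.2]{fm}.

In case (ii) let $\rho$ be the class of a boundary component. The group $H_1(F)$ is the direct sum of the radical $\Z\rho$ of the intersection form and a unimodular symplectic lattice. Computing in a basis adapted to this decomposition gives
\begin{equation*}
\nabla_{V[v,\eps]}(0) = v^{\top}\adj(V - V^{\top})\, v = v(\rho)^2.
\end{equation*}
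So $v(\rho) = \pm 1$. Let $\alpha_0$ be any embedded arc joining the two components, oriented so that its class takes the same value on $\rho$. Then $v - [\alpha_0]$ vanishes on $\rho$, so it is the image of a class $c \in H_1(F)$. Collapse the boundary component where $\alpha_0$ ends to a marked point $*$, obtaining a surface $\hat F$ with $H_1(\hat F, \partial \hat F \cup \{*\}) = H_1(F, \partial F)$. Choose an isotopy of $\hat F$ which fixes the boundary and drags $*$ along a loop of class $c$. It takes $\alpha_0$ to an embedded arc which is homotopic in $\hat F$, relative to its ends, to $\alpha_0$ followed by this loop. This gives an embedded arc of class $v$ in $F$.
\end{proof}

Induction on the size now gives the following criterion.

\begin{cor}\label{matrixCor}
Let $V$ be an upper triangular integer matrix of size $n$ with diagonal entries $\pm 1$. Suppose that
\begin{enumerate}
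\item[$\bullet$] each leading principal block $W$ of even size satisfies $\nabla_W(0) = 1$,
\item[$\bullet$] in each column of odd index, the part above the diagonal is primitive or zero.
\end{enumerate}
Then $V$ is the Seifert matrix of a Hopf plumbing whose bands have the diagonal entries as signs. It has one boundary component if $n$ is even and two if $n$ is odd.
\end{cor}

\section{Cyclic Alexander modules and norms}\label{normSec}

In this section $V$ is an integer matrix of size $n \geq 1$ with $\det V = \pm 1$. Let $\Lambda = \Z[t, t^{-1}]$, with the involution $\bar h(t) = h(t^{-1})$, and put
\begin{equation*}
N = tV - V^{\top}, \quad D = \det N = x^n \nabla_V, \quad T = V^{\top} V^{-1}.
\end{equation*}
Thus $D$ is a polynomial in $t$ of degree $n$ whose extreme coefficients are $\pm 1$, and $(\bar D) = (D)$ as ideals of $\Lambda$.

\begin{definition}
The \emph{Alexander module} of $V$ is $A = \Lambda^n / N\Lambda^n$. We call $V$, or a surface with Seifert matrix $V$, \emph{cyclic} if $A$ is a cyclic $\Lambda$-module.
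\end{definition}

Since $N = (t - T)V$ and $T \in GL_n(\Z)$, the natural map $\Z^n \to A$ is an isomorphism of abelian groups. For $v, w \in \Lambda^n$ we set
\begin{equation*}
\beta(v, w) = \bar v^{\top} \adj(N)\, w.
\end{equation*}
We have $\bar N^{\top} = -t^{-1} N$, so modulo $D$ this depends only on the classes of $v$ and $w$ in $A$. Up to normalisation it is the classical pairing of Blanchfield \cite{blanchfield}. For an integer vector $v$ we have
\begin{equation}\label{betaQ}
\beta(v, v) = x^{n-1} Q_V(v).
\end{equation}

\begin{lem}\label{normLem}
Let $e \in \Z^n$ and $h \in \Lambda$, and let $v \in \Z^n$ represent the class of $he$ in $A$. Let $R \in \Z[z]$ have degree at most $n-1$ and the parity of $n-1$. If
\begin{equation*}
x^{n-1} R \equiv h \bar h\, \beta(e,e) \mod D,
\end{equation*}
then $Q_V(v) = R$.
\end{lem}
\begin{proof}
By \eqref{betaQ} the element $x^{n-1}(Q_V(v) - R)$ is divisible by $D$ in $\Lambda$. It is a polynomial in $t$ of degree at most $n-1$, while $D$ has degree $n$ and nonzero constant term. So it vanishes.
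\end{proof}

\begin{lem}\label{cyclicLem}
A vector $e \in \Z^n$ generates $A$ if and only if $\beta(e,e)$ is a unit modulo $D$. In this case $h \mapsto he$ is an isomorphism $\Lambda/(D) \to A$.
\end{lem}
\begin{proof}
Suppose $e$ generates $A$. Then each entry of $\adj(N)$, being a value of $\beta$, is a multiple of $\beta(e,e)$ modulo $D$. These entries generate the first Fitting ideal of $A$, which is all of $\Lambda$ since $A$ is cyclic. So $\beta(e,e)$ is a unit modulo $D$.

Conversely, if $\beta(e,e)$ is a unit modulo $D$, then the $\Lambda$-linear map $\beta(e, -)\colon A \to \Lambda/(D)$ is onto. Both sides are free abelian groups of rank $n$, so this map is an isomorphism, and it takes $e$ to a unit.
\end{proof}

We will apply these lemmas when the Conway polynomial is itself a norm $f \bar f$. Decompositions of the Alexander module into two isotropic summands are familiar from the study of doubly slice knots \cite{sumners}. Here they serve to make the equation $Q_V(v) = R$ linear.

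\begin{definition}
A \emph{splitting factor} of degree $m \geq 1$ is an element $f \in \Lambda$ such that $f(1) = 1$, the ideal $(f, \bar f)$ is all of $\Lambda$, and $f \bar f$ is a polynomial in $Y$ of degree $m$ with leading coefficient $+1$.
\end{definition}

\begin{lem}\label{splitLem}
There is a splitting factor $f_m$ of every degree $m \geq 3$, and we can take $f_3 \bar f_3 = 1 + 4Y + 5Y^2 + Y^3$.
\end{lem}
\begin{proof}
For $m = 2k+1$ with $k \geq 1$ let $f = (1+t)Y^k + t$. Then
\begin{equation*}
f(1) = 1, \quad f - t \bar f = t - 1, \quad f \bar f = (Y + 4)Y^k(Y^k + 1) + 1.
\end{equation*}
The first two identities show that $(f, \bar f) = \Lambda$.

For $m = 2k$ with $k \geq 2$ let $f = p + t$, where $p = Y^{k-1}(Y+4)$. Then
\begin{equation*}
f(1) = 1, \quad f - \bar f = t - t^{-1}, \quad f \bar f = p^2 + (Y+2)p + 1.
\end{equation*}
As $p$ is divisible by $Y(Y+4) = (t - t^{-1})^2$, the ideal $(f, \bar f)$ contains $p$, and so it contains $t$.
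\end{proof}

In degree two we use the element
\begin{equation*}
f_2 = t^2 + t - 1, \quad f_2 \bar f_2 = 1 - 4Y - Y^2.
\end{equation*}
It is not a splitting factor. The elements $f_2$ and $\bar f_2$ have no common divisor, but $f_2 + t^2 \bar f_2 = 2t$, so that
\begin{equation}\label{F4}
\Lambda/(f_2, \bar f_2) = \F_2[t]/(t^2 + t + 1) = \F_4.
\end{equation}
The image of $Y$ in this field is $1$.

The next result is the main step of the construction.

\begin{prop}\label{keyProp}
Let $V$ be cyclic of size $n \in \{2m, 2m+1\}$, with
\begin{equation*}
\nabla_V = \pm z^{n - 2m} f \bar f.
\end{equation*}
Let $R \in \Z[z]$ have degree at most $n-1$ and the parity of $n-1$, and assume $R(0) = 1$ if $n$ is odd. Suppose that either
\begin{enumerate}
\item[(a)] $f$ is a splitting factor of degree $m$, or
\item[(b)] $n = 5$, $f = f_2$ and $R(1)$ is odd.
\end{enumerate}
Then there is a primitive vector $v \in \Z^n$ such that $Q_V(v) = R$, and such that $V[v, \eps]$ is cyclic for both signs $\eps$.
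\end{prop}
\begin{proof}
Let $e \in \Z^n$ generate $A$. By Lemma \ref{cyclicLem} the element $u = \beta(e,e) = x^{n-1}Q_V(e)$ is a unit modulo $D$, so we can choose $s \in \Lambda$ with
\begin{equation*}
s u \equiv x^{n-1} R \mod D.
\end{equation*}
The involution multiplies both $u$ and $x^{n-1}R$ by $(-t)^{1-n}$. Hence $\bar s \equiv s$ modulo $D$.

We claim that $s \equiv 1$ modulo $(f, \bar f)$. In case (a) there is nothing to prove. In case (b) both $R$ and $Q_V(e)$ are polynomials in $Y$, so their images in the field \eqref{F4} lie in $\F_2$. The first image is $1$ because $R(1)$ is odd, and the second is $1$ because it is a unit. This proves the claim.

If $n$ is odd we also have $s \equiv 1$ modulo $t - 1$. Indeed $t-1$ divides $D$, so the value of $u$ at $t = 1$ is $\pm 1$. By \eqref{border} this value is the determinant of a skew-symmetric integer matrix, so it is a square. It therefore equals $1 = R(0)$.

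\smallskip
\noindent\emph{Construction of $v$.} Put $E = D/f$. Up to a unit this is $(t-1)^{n-2m} \bar f$. Since $f(1) = 1$, the element $t - 1$ is invertible modulo $f$, and so $(f, E) = (f, \bar f)$. By the claim we can write $s - 1 = af + bE$ with $a, b \in \Lambda$. Define
\begin{equation*}
h = 1 + bE = s - af.
\end{equation*}
Modulo $f$ we have $h \equiv s$ and $\bar h \equiv 1$, so $f$ divides $h \bar h - s$. Applying the involution shows that $\bar f$ divides it too. If $n$ is odd then $h \equiv \bar h \equiv s \equiv 1$ modulo $t-1$. No two of $f$, $\bar f$, $t - 1$ have a common divisor in the factorial ring $\Lambda$, so we conclude that
\begin{equation*}
h \bar h \equiv s \mod D.
\end{equation*}
Let $v \in \Z^n$ represent $he$. Lemma \ref{normLem} gives $Q_V(v) = R$.

\smallskip
\noindent\emph{Primitivity.} As $h \equiv 1$ modulo $\bar f$, the class of $v$ generates $A/\bar f A \cong \Lambda/(\bar f)$. If a prime $p$ divided $v$ we would get $\Lambda/(p, \bar f) = 0$. Then $\bar f$ would be a monomial modulo $p$, and $f \bar f$ would be constant modulo $p$. This is impossible, since $f \bar f$ has positive degree in $Y$ and leading coefficient $\pm 1$.

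\smallskip
\noindent\emph{Cyclicity.} The vector $y_0 = \adj(N)e$ satisfies
\begin{equation*}
N y_0 = f E e, \qquad v^{\top} y_0 = \beta(v, e) \equiv \bar h u \equiv u \mod f.
\end{equation*}
So $v^{\top}y_0$ is a unit modulo $f$, and there are $j, k \in \Lambda$ with
\begin{equation}\label{bezout}
k\, v^{\top} y_0 + j f = 1.
\end{equation}
Choose $y_1 \in \Z^n$ with $v^{\top} y_1 = 1$, and set
\begin{equation*}
y = k y_0 + j f y_1, \quad w = kEe + jNy_1.
\end{equation*}
Then $v^{\top} y = 1$ and $Ny = fw$. The Alexander module $A'$ of $V[v, \eps]$ is the cokernel of
\begin{equation*}
N' = \begin{pmatrix} N & tv \\ -v^{\top} & \eps(t-1) \end{pmatrix}, \quad \text{and} \quad N' \begin{pmatrix} y \\ 0 \end{pmatrix} = \begin{pmatrix} fw \\ -1 \end{pmatrix}.
\end{equation*}
So in $A'$ the last basis vector is a multiple of $(w, 0)$. The quotient of $A'$ by the submodule generated by $(w,0)$ is therefore
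\begin{equation*}
\Lambda^n / (N\Lambda^n + \Lambda v + \Lambda w) \cong \Lambda/(fE,\, h,\, kE).
\end{equation*}
In this ring $E$ is invertible, because $1 + bE = h = 0$. Hence $f = k = 0$ in it, and by \eqref{bezout} it is the zero ring. Thus $(w, 0)$ generates $A'$.
\end{proof}

\section{Knots of genus three}\label{threeSec}

We treat the polynomials of type $(3,1)$ according to the parity of $\nabla(1)$. Note that the mirror image of a Hopf plumbing of genus $g$ with connected boundary and $\lambda$ negative bands has $2g - \lambda$ negative bands and the same Conway polynomial. Its Seifert matrix is $-V^{\top}$, so $N$ is replaced by $t \bar N$ and cyclicity is preserved. It is therefore enough to consider $\lambda \leq 3$ in this section.

\subsection{The odd case}
Consider the matrices
\begin{equation*}
V_0 = \begin{pmatrix}
1 & 1 & 2 & 3 & 7\\
0 & 1 & -1 & 0 & 1\\
0 & 0 & 1 & 4 & 12\\
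0 & 0 & 0 & 1 & 4\\
0 & 0 & 0 & 0 & 1
\end{pmatrix}, \quad
V_2 = \begin{pmatrix}
1 & 1 & 1 & 0 & 0\\
0 & 1 & 0 & -3 & 0\\
0 & 0 & -1 & -2 & 0\\
0 & 0 & 0 & 1 & 1\\
0 & 0 & 0 & 0 & -1
\end{pmatrix}.
\end{equation*}

\begin{lem}\label{seedLem}
For $i \in \{0, 2\}$ the matrix $V_i$ is the Seifert matrix of a cyclic Hopf plumbing with two boundary components and $i$ negative bands, and
\begin{equation*}
\nabla_{V_i} = z(Y^2 + 4Y - 1) = -z f_2 \bar f_2.
\end{equation*}
\end{lem}
\begin{proof}
In both cases the leading blocks of $V_i - V_i^{\top}$ of sizes $2$ and $4$ have Pfaffian $1$, and the third and fifth columns are primitive above the diagonal. So Corollary \ref{matrixCor} applies.

The leading blocks of $V_2$ of sizes $3$ and $4$ have Conway polynomials $-z^3$ and $1 - 5Y - Y^2$. By \eqref{border},
\begin{equation*}
\nabla_{V_2} = -z(1 - 5Y - Y^2) - z^3 = z(Y^2 + 4Y - 1).
\end{equation*}
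For the last basis vector $e$ we have $Q_{V_2}(e) = 1 - 5Y - Y^2$. This is $1$ modulo $t - 1$, and it is the unit $-Y$ modulo $1 - 4Y - Y^2$. So $V_2$ is cyclic by Lemma \ref{cyclicLem}.

For $V_0$ the equation $T V_0 = V_0^{\top}$ has the solution
\begin{equation*}
T = \begin{pmatrix}
1 & -1 & -3 & 9 & -6\\
1 & 0 & -2 & 5 & -3\\
2 & -3 & -6 & 18 & -11\\
3 & -3 & -5 & 12 & -6\\
7 & -6 & -8 & 15 & -6
\end{pmatrix},
\end{equation*}
with $\tr T = 1$ and $\tr T^2 = 7$. Together with the symmetry $t^5 \bar D = -D$ this gives
\begin{equation*}
D = \det(t - T) = t^5 - t^4 - 3t^3 + 3t^2 + t - 1 = x^5 z (Y^2 + 4Y - 1).
\end{equation*}
Now take $e = (2,1,2,1,2)^{\top}$. We have
\begin{gather*}
e^{\top} V_0^{-1} = (2, -1, -3, 7, -3),\\
Te = (-8,-3,-15,-7,-5)^{\top}, \quad T^2 e = (7,2,12,6,7)^{\top}.
\end{gather*}
Expanding $N^{-1} = V_0^{-1}(t - T)^{-1}$ in powers of $t^{-1}$ we find
\begin{equation*}
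t^2 Q_{V_0}(e) = D \cdot (-2t^{-1} - 2t^{-2} - 3t^{-3} + \cdots) = -2t^4 + 0\, t^3 + 5t^2 + \cdots.
\end{equation*}
By symmetry $Q_{V_0}(e) = -2t^2 + 5 - 2t^{-2} = 1 - 8Y - 2Y^2$. This is $1$ modulo $t-1$ and $-1$ modulo $1 - 4Y - Y^2$, so $V_0$ is cyclic as well.
\end{proof}

\begin{prop}\label{oddProp}
Let $\nabla$ be admissible of type $(3,1)$ with $\nabla(1)$ odd, and let $0 \leq \lambda \leq 6$ satisfy $c_3 = (-1)^{\lambda}$. Then $\nabla$ belongs to a cyclic Hopf plumbing with connected boundary and $\lambda$ negative bands.
\end{prop}
\begin{proof}
We may assume $\lambda \leq 3$. Let $V = V_0$ if $\lambda \leq 1$ and $V = V_2$ otherwise, and let $\eps = (-1)^{\lambda}$. The even polynomial
\begin{equation*}
R = \nabla - \eps z \nabla_V = \nabla - \eps Y(Y^2 + 4Y - 1)
\end{equation*}
has degree at most $4$ in $z$. Moreover $R(0) = 1$, and $R(1) = \nabla(1) - 4\eps$ is odd. By Proposition \ref{keyProp} (b) and \eqref{border} there is a vector $v$ such that $V[v, \eps]$ is cyclic with Conway polynomial $\nabla$. By Lemma \ref{arcLem} (ii), $v$ is the class of an arc joining the two boundary components. We plumb a band of sign $\eps$ along this arc.
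\end{proof}

\begin{exm}
The solutions can be written down explicitly. For $p, q \in \Z$ let
\begin{equation*}
v = (2 + p + 2q,\ 1 + q,\ 2 + 2p + 3q,\ 1 + p + q,\ 2 + p)^{\top}.
\end{equation*}
Then $V_0[v, +1]$ is the Seifert matrix of a positive Hopf plumbing with Conway polynomial
\begin{equation*}
1 + (5q - 3p - 9)z^2 + (q - p + 2)z^4 + z^6.
\end{equation*}
This runs through all the polynomials $1 + c_1 z^2 + c_2 z^4 + z^6$ with $c_1 + c_2$ odd. For instance $v = (5,3,6,2,1)^{\top}$ gives $f_3 \bar f_3$.
\end{exm}

\subsection{The even case}
Here we start from a plumbing of genus two with Conway polynomial $f_2 \bar f_2$ and compute directly.

\begin{prop}\label{evenProp}
Let $\nabla$ be admissible of type $(3,1)$ with $\nabla(1)$ even, and let $1 \leq \lambda \leq 5$ satisfy $c_3 = (-1)^{\lambda}$. Then $\nabla$ belongs to a Hopf plumbing with connected boundary and $\lambda$ negative bands.
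\end{prop}
\begin{proof}
We may assume $\lambda \leq 3$. The matrix
\begin{equation*}
W = \begin{pmatrix}
1 & 1 & 0 & 0\\
0 & 1 & 0 & 2\\
0 & 0 & -1 & 1\\
0 & 0 & 0 & 1
\end{pmatrix}
\end{equation*}
satisfies the conditions of Corollary \ref{matrixCor}, and $\nabla_W = 1 - 4Y - Y^2$. Computing the cofactors gives $Q_W(v) = z(B_0(v) + B_1(v) Y)$, where
\begin{align*}
B_0(v) &= -3v_1^2 + v_2^2 + 5v_3^2 - v_4^2 - v_1v_2 + 2v_1v_3 - 4v_1v_4 - 4v_2v_3 - v_3v_4,\\
B_1(v) &= -v_1^2 - v_2^2 + v_3^2 - v_4^2 + v_1v_2 - 2v_1v_4 + 2v_2v_4 - v_3v_4.
\end{align*}
On the vectors $v = (-1-p,\ q,\ p,\ 1+q)^{\top}$ these forms become linear:
\begin{equation*}
B_0(v) = 3q - 5p, \quad B_1(v) = q - p.
\end{equation*}
So $(B_0(v), B_1(v))$ can be any pair of integers with even sum.

Choose signs $\eps, \eps'$ of which exactly $\lambda - 1$ are negative. The polynomials $\nabla$ and $(1 + \eps\eps' Y)\nabla_W$ have the same constant term and the same leading term, and both take even values at $z = 1$. Their difference is therefore $\eps z\, Q_W(v)$ for some $v \in \Z^4$. By \eqref{doubleBorder} the matrix $W[0,\eps][(v,1),\eps']$ has Conway polynomial $\nabla$, and Corollary \ref{matrixCor} applies to it.
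\end{proof}

\begin{proof}[Proof of Theorem \ref{signThm} (ii)]
Combine Propositions \ref{oddProp} and \ref{evenProp}.
\end{proof}

\section{Higher genus and links}\label{higherSec}

Let $f_g$, $g \geq 3$, be the splitting factors of Lemma \ref{splitLem}. Each $f_g \bar f_g$ is admissible of type $(g,1)$ with leading coefficient $+1$. The induction passes through these polynomials.

\begin{prop}\label{inductionProp}
The following statements hold for every $g \geq 3$.
\begin{enumerate}
\item[$(S_g)$] For every even $\mu$ with $0 \leq \mu \leq 2g$, the polynomial $f_g \bar f_g$ belongs to a cyclic Hopf plumbing with connected boundary and $\mu$ negative bands.
\item[$(U_g)$] For every $\lambda$ with $0 \leq \lambda \leq 2g+2$, every admissible polynomial of type $(g+1, 1)$ with leading coefficient $(-1)^{\lambda}$ belongs to a cyclic Hopf plumbing with connected boundary and $\lambda$ negative bands.
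\end{enumerate}
\end{prop}
\begin{proof}
The polynomial $f_3 \bar f_3$ takes the value $11$ at $z = 1$, so $(S_3)$ follows from Proposition \ref{oddProp}. The statement $(S_{g+1})$ is a special case of $(U_g)$. It remains to deduce $(U_g)$ from $(S_g)$.

Let $\lambda$ and a polynomial $\nabla$ be as in $(U_g)$. Choose an even $\mu$ with $0 \leq \mu \leq 2g$ and $0 \leq \lambda - \mu \leq 2$, and signs $\eps, \eps'$ of which exactly $\lambda - \mu$ are negative. Let $F$ be given by $(S_g)$, with Seifert matrix $W$. Plumbing a band of sign $\eps$ along a boundary parallel arc gives a surface with two boundary components and Seifert matrix $V = W \oplus (\eps)$. We have $\nabla_V = \eps z f_g \bar f_g$. The Alexander module of $V$ is
\begin{equation*}
\Lambda/(f_g \bar f_g) \oplus \Lambda/(t-1),
\end{equation*}
which is cyclic because $f_g(1) = 1$.

Since $\eps\eps' = (-1)^{\lambda}$, the even polynomial $R = \nabla - \eps' z \nabla_V$ has degree at most $2g$, and $R(0) = 1$. By Proposition \ref{keyProp} (a) there is a vector $v$ such that $V[v, \eps']$ is cyclic with Conway polynomial $\nabla$. By Lemma \ref{arcLem} (ii), $v$ is the class of an arc joining the two boundary components. Plumbing a band of sign $\eps'$ along it gives the required surface.
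\end{proof}

\begin{proof}[Proof of Theorem \ref{signThm} (i)]
For $r = 1$ and $g \geq 4$ this is $(U_{g-1})$.

Let $r = 2$ and $g \geq 3$. Put $\eps = (-1)^{\lambda}$ and let $\mu$ be the even element of $\{\lambda - 1, \lambda\}$. Take the surface given by $(S_g)$, with Seifert matrix $V$ of size $2g$. The odd polynomial $R = \nabla - \eps z \nabla_V$ has degree at most $2g-1$. By Proposition \ref{keyProp} (a) we have $R = Q_V(v)$ for a primitive vector $v$, and by Lemma \ref{arcLem} (i) this is the class of an arc. Plumbing a band of sign $\eps$ along it gives a surface of genus $g$ with two boundary components, $\lambda$ negative bands and Conway polynomial $\nabla$.

For $r > 2$ write $\lambda = \lambda' + \lambda''$ with $0 \leq \lambda' \leq 2g+1$ and $0 \leq \lambda'' \leq r-2$. By the previous case we can realise $(-1)^{\lambda''} z^{2-r} \nabla$ with two boundary components and $\lambda'$ negative bands. Then we plumb $r - 2$ further bands along boundary parallel arcs, $\lambda''$ of them negative. Each of these adds a boundary component and multiplies the polynomial by $z$ times its sign.
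\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Apply Theorem \ref{signThm} (i) or (ii), with $\lambda = 1$ if $c_g = -1$ and with $\lambda = 2$ if $c_g = 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sqpCor}]
Theorem \ref{signThm} (i) shows that (c) implies (a). A plumbing of quasipositive surfaces is quasipositive \cite{rudolphV}, so (a) implies (b). Finally, by Giroux's theorem \cite{giroux}, the fibre of a strongly quasipositive fibred knot becomes a positive Hopf plumbing after plumbing on finitely many positive Hopf bands (see \cite{hedden, rudolphSurvey}). By \eqref{border} plumbing a positive band does not change the leading coefficient, so (b) implies (c).
\end{proof}

For positive Hopf bands plumbed according to a tree, the zeros of the Alexander polynomial are real or lie on the unit circle (see \cite{acampo, liechti}). For general positive plumbings only the obvious arithmetic condition remains.

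\begin{cor}
A complex number $\alpha$ is a zero of the Alexander polynomial of some knot bounding a positive Hopf plumbing if and only if $\alpha$ and $1 - \alpha$ are algebraic units.
\end{cor}
\begin{proof}
The condition is necessary because $\Delta$ has extreme coefficients $\pm 1$ and $\Delta(1) = 1$. If it holds, the minimal polynomial $p(t)$ of $\alpha$ is monic with $p(0) = \pm 1$ and $p(1) = \pm 1$. Then $(p \bar p)^4$ satisfies condition (c) of Corollary \ref{sqpCor}.
\end{proof}

\section{Obstructions in low genus}\label{obstructionSec}

Let $F$ be a Hopf plumbing with connected boundary. Let $V = (a_{ij})$ be its triangular Seifert matrix in the basis $\gamma_1, \ldots, \gamma_{2g}$ of cores. On $H = H_1(F; \F_2)$ we have the quadratic form $\kappa(y) = y^{\top} V y$, whose polarisation is the intersection form. Its Arf invariant is $c_1$ modulo $2$ \cite[Theorem 10.7]{lickorish}, and together with $g$ this determines $(H, \kappa)$ up to isomorphism. The cores satisfy $\kappa(\gamma_i) = 1$. In low genus this restricts their intersection numbers.

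\subsection{Positive plumbings of genus three}
We use the classical model for the isomorphism between $O_6^+(\F_2)$ and the symmetric group on eight letters.

\begin{proof}[Proof of Theorem \ref{signThm} (iii)]
Passing to the mirror image if necessary, let $F$ be a positive Hopf plumbing of genus three with connected boundary, and with $c_1$, $c_2$ even. We need to show that $c_1 \equiv c_2$ modulo $4$.

Consider the $\F_2$-vector space of subsets $S \subset \{1, \ldots, 8\}$ of even size, modulo complementation. It has dimension $6$ and carries the quadratic form $|S|/2$, with nondegenerate polarisation $|S \cap S'|$. The form takes the value $1$ exactly on the classes of the $28$ subsets of size two, so its Arf invariant is $0$. As $c_1$ is even we may identify this quadratic space with $(H, \kappa)$.

The cores $\gamma_1, \ldots, \gamma_6$ then become the edges of a graph on eight vertices. They are linearly independent, so this graph is a forest, and it has two components. If both components had an even number of vertices, each vertex set would be a sum of edges. So would the full set $\{1, \ldots, 8\}$, which is zero in $H$, and this contradicts independence. Hence the components have $7$ and $1$ vertices, or $5$ and $3$ vertices.

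The Dehn twist along $\gamma_i$ acts on $H$ as the transposition of the ends of the corresponding edge. The product of the transpositions along the edges of a tree, in any order, is a cycle on its vertices. So in the first case the monodromy acts on $H$ with order $7$. But its characteristic polynomial is the Alexander polynomial modulo $2$, namely $t^3(1 + Y^3)$. This is divisible by $t(1+Y) \equiv t^2 + t + 1$, whose roots have order $3$. So the first case does not occur.

Thus the cores split into a set of four and a set of two, such that $a_{ij}$ is even whenever $\gamma_i$, $\gamma_j$ lie in different sets. The entry $a$ joining the two cores of the smaller set is odd, since these two edges share a vertex. In the expansion of $\det(xV - x^{-1}V^{\top})$, a permutation which does not preserve the two sets contributes at least two even factors. Hence
\begin{equation*}
\nabla_V \equiv (Y + a^2)\nabla_W \equiv (Y + 1)\nabla_W \mod 4,
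\end{equation*}
where $W$ is the submatrix of $V$ given by the set of four. Setting $Y = -1$ we get $c_2 - c_1 \equiv 0$ modulo $4$.
\end{proof}

For example $1 + 2z^2 + z^6$ belongs to a Hopf plumbing, but not to a positive one. The congruence does not extend to all fibred strongly quasipositive knots.

\begin{exm}\label{cableExample}
The $(2,1)$-cable of the positive trefoil is fibred and supports the tight contact structure \cite{bev}, so it is strongly quasipositive \cite{hedden}. Its fibre consists of two parallel copies of the fibre of the trefoil joined by a band, and has Seifert matrix
\begin{equation*}
C = \begin{pmatrix} B & B \\ B^{\top} & B \end{pmatrix}, \quad B = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}.
\end{equation*}
We have $\nabla_C = 1 + 4Y + Y^2$, which is one of the polynomials \eqref{mmCongruence}. So in genus two, (b) does not imply (a) in Corollary \ref{sqpCor}.

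Write $e_i$ for the standard basis vectors. Deleting the first row and column of $C$ gives $Q_C(e_1) = z$. So $V = C[e_1, +1]$ has $\nabla_V = z\ell$ with $\ell = 2 + 4Y + Y^2$, and $Q_V(e_5) = \nabla_C = \ell - 1$. For $h = 1 - (t-1)Y$ we have $h \bar h = 1 - Y^2 - Y^3$, and
\begin{equation*}
(\ell - 1)\, h \bar h \equiv 1 + 2Y - 2Y^2 \mod Y\ell.
\end{equation*}
By Lemma \ref{normLem} the vector $v \in \Z^5$ representing $he_5$ has $Q_V(v) = 1 + 2Y - 2Y^2$, and so
\begin{equation*}
\nabla_{V[v, +1]} = 1 + 4z^2 + 2z^4 + z^6.
\end{equation*}
By Lemma \ref{arcLem} both steps are realised by plumbing positive bands. We obtain a fibred strongly quasipositive knot of genus three. By Theorem \ref{signThm} (iii) no positive Hopf plumbing has the same polynomial.
\end{exm}

\subsection{Genus two}
Plumbings of four bands are the subject of \cite{mm}, and we claim no priority in this case. We give the exact list with a short proof, so that together with Theorem \ref{mainThm} all knots are covered. Put
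\begin{equation*}
\mathcal E = \{\pm(a^2 - ab + b^2) : a, b \in \Z\}, \quad \mathcal G = \{a^2 - ab - b^2 : a, b \in \Z\}.
\end{equation*}
The substitution $(a,b) \mapsto (b, -a)$ shows that $\mathcal G = -\mathcal G$.

\begin{prop}\label{genusTwo}
Let $c$ be an integer.
\begin{enumerate}
\item[$\bullet$] The polynomial $1 + cz^2 + z^4$ belongs to a Hopf plumbing if and only if $c$ is odd, or $c \in 2 + 4\mathcal E$, or $c \in -2 + 4 \mathcal G$.
\item[$\bullet$] The polynomial $1 + cz^2 - z^4$ belongs to a Hopf plumbing if and only if $c$ is odd, or $c \in 4\mathcal E \cup 4\mathcal G$.
\end{enumerate}
\end{prop}
\begin{proof}
For signs $\eps, \eps_i$ and integers $k, a, b$ consider the matrices
\begin{equation*}
V' = \begin{pmatrix}
1 & 1 & 1 & 0\\
0 & 1 & 0 & k\\
0 & 0 & -1 & k+1\\
0 & 0 & 0 & \eps
\end{pmatrix}, \quad
V'' = \begin{pmatrix}
\eps_1 & 1 & 0 & a\\
0 & \eps_2 & 0 & b\\
0 & 0 & \eps_3 & 1\\
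0 & 0 & 0 & \eps_4
\end{pmatrix}.
\end{equation*}
Both satisfy the conditions of Corollary \ref{matrixCor}. We have $\nabla_{V'} = 1 + (2k+1)Y - \eps Y^2$, which covers all odd $c$. By \eqref{doubleBorder},
\begin{equation*}
\nabla_{V''} = (1 + \eps_1\eps_2 Y)(1 + \eps_3\eps_4 Y) + \eps_3(\eps_2 a^2 - ab + \eps_1 b^2)Y.
\end{equation*}
The coefficient of $Y$ is even exactly when $a$ and $b$ are both even. Letting the signs vary, we get precisely the even values of $c$ in the statement. So it remains to show that a Hopf plumbing of genus two with connected boundary and $c$ even has a Seifert matrix of the form $V''$.

When $c$ is even, $(H, \kappa)$ is the orthogonal sum of two planes, on each of which $\kappa$ equals $1$ at all three nonzero vectors. These six are the only vectors of $H$ with $\kappa = 1$. So each plane contains two of the cores, and for $i < j$ the entry $a_{ij}$ is odd exactly when $\gamma_i$ and $\gamma_j$ lie in the same plane.

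Suppose that the second band is plumbed along an arc joining the two boundary components of the first. Then $a_{12} = \pm 1$, so $a_{13}$ and $a_{23}$ are even. The surface formed by the first two bands has connected boundary, and Lemma \ref{arcLem} (i) gives $a_{13} = a_{23} = 0$.

Otherwise $a_{12} = 0$, and the first two bands form a pair of pants in which $\gamma_1$ and $\gamma_2$ are boundary parallel. Hence $a_{13}, a_{23} \in \{0, \pm 1\}$, and exactly one of them is odd. Exchanging two consecutive basis vectors with $a_{i,i+1} = 0$ keeps the matrix triangular. By one or two such exchanges we reach $a_{12} = \pm 1$ and $a_{13} = a_{23} = 0$ again.

In both cases the Pfaffian of $V - V^{\top}$ is $a_{12}a_{34}$, so $a_{34} = \pm 1$. Changing the signs of basis vectors brings the matrix to the form $V''$.
\end{proof}

\end{document}
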